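# Undecidability of asymptotic conditional probabilities in two-variable logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fraction of the $n$-element models of a knowledge base that satisfy a query, as $n$ grows. Its limit is the degree of belief assigned by the random-worlds method. Earlier work shows that the limit is computable for knowledge bases with only unary predicates, and that its existence is undecidable for full first-order logic. We settle the convergence problem for two-variable logic, where satisfiability is decidable and the fraction is computable in time polynomial in $n$. Convergence and almost sure truth are $\Pi^0_3$-complete, and hence as hard as for full first-order logic. Hardness holds for the description logic $\mathcal{ALC}$ with one role. The proof lets the size of the domain select a tuple of integers, which random edges then test against a Diophantine equation.

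With counting quantifiers, we also show that the limit cannot be approximated even when it is promised to exist. The possible limits are exactly the limit-computable reals in $[0,1]$.

## 1 Introduction

A relational first-order sentence holds in almost all finite structures or in almost none [3, 7], and one can decide which [10]. The situation changes when we condition on a sentence $\theta$. Write $\Pr_n(\varphi\mid\theta)$ for the fraction of the $n$-element models of $\theta$ that satisfy $\varphi$. The *random-worlds method* takes the limit of this sequence as the degree of belief in $\varphi$ given the knowledge base $\theta$ [1]. Liogon'kiĭ [18] and Grove, Halpern and Koller [11, 12] analysed two extremes. If $\theta$ has only unary predicates, the limit can be computed. If $\theta$ is an arbitrary sentence with a binary relation, it is undecidable whether the limit exists.

The negative result makes the models of $\theta$ encode computations, so it leaves open what happens in the decidable fragments used for knowledge representation. The main examples are *two-variable logic* ($\mathsf{FO}^2$) and its *extension with counting* ($\mathsf C^2$). Both have decidable finite satisfiability [8, 9], and the sizes of the models of a sentence form a computable semilinear set [15]. For fixed sentences of either logic, lifted inference computes $\Pr_n(\varphi\mid\theta)$ in time polynomial in $n$ [2, 16, 23]. The closest work on limits that we know is by Tousinejad and Koponen [22], on Markov logic networks with one unary predicate, one binary predicate and quantifier-free two-variable constraints. They show that convergence can fail, give a procedure that classifies the limiting behaviour, and leave wider classes for later study. Decidability of convergence has also been raised for a counting modal logic without conditioning [6], a question we do not address.

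Our main contribution is that convergence is $\Pi^0_3$-complete for $\mathsf{FO}^2$, and so is almost sure truth. To our knowledge, neither problem was known to be undecidable for $\mathsf{FO}^2$ or $\mathsf C^2$. The lower bound needs only $\mathcal{ALC}$ with a single binary relation, so it also applies to the guarded, fluted and unary negation fragments. The binary relation cannot be dropped, by the result on unary knowledge bases. For $\mathsf C^2$ we show in addition that every limit-computable real in $[0,1]$ occurs as a limit.

As a consequence, there is one fixed $\mathcal{ALC}$ knowledge base whose almost sure two-variable theory is not recursively axiomatizable. Our lower bound also transfers to queries about a named individual, and to two-variable Markov logic networks with quantifiers.

Because satisfiability is decidable, the proof cannot force a model to contain a computation. It relies instead on *how many* models there are with given class sizes. Counting models by class sizes is the standard method of lifted inference [2]. Our knowledge base contains a variant of a *kernel*, an independent dominating set. Kernels of random digraphs have logarithmic size [4, 21], and Le Bars [17] used variants of them to refute the zero-one law for modal frame satisfiability. Kaufmann and Shelah [14] used small subsets of random structures to interpret arithmetic in monadic second-order logic. The new ingredients here are a kernel condition through which $n$ selects a tuple of integers, and a way to test polynomial equations on that tuple with modal formulas alone.

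## 2 Two-variable knowledge bases, random worlds, and our main results

Logarithms are to base 2. We write $|y|$ for the sum of the entries of $y\in\mathbb N^k$. Let $\exp_0(t)=t$ and $\exp_{h+1}(t)=2^{\exp_h(t)}$.

**Definition 1 (Conditional probability).** Fix a finite vocabulary of unary and binary predicates. Structures of size $n$ have domain $\{1,\dots,n\}$ and may have loops. If $\theta$ has a model of size $n$, then $\Pr_n(\varphi\mid\theta)$ is the probability that a uniformly chosen such model satisfies $\varphi$. To say that this sequence converges includes that it is defined for all large $n$.

**Definition 2 (Concept, TBox).** An $\mathcal{ALC}$ *concept* is built from unary predicates using Boolean connectives and the modalities $\Diamond_R$. Here $\Diamond_R C$ holds at an element if some $R$-successor satisfies $C$, and $\Box_R C$ abbreviates $\neg\Diamond_R\neg C$. We omit $R$ when there is only one binary relation. A *TBox* is a sentence $\forall C$, stating that $C$ holds at every element. The logic $\mathcal{ALCQ}$ adds counting modalities. We need only $\Diamond_R^{=1}C$, which says that exactly one $R$-successor satisfies $C$.

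An $\mathcal{ALC}$ TBox is an $\mathsf{FO}^2$ sentence without equality, and an $\mathcal{ALCQ}$ TBox is a $\mathsf C^2$ sentence.

**Theorem 3 (Main theorem).** *From a program for a sequence $r_1,r_2,\dots$ of rationals in $[0,1]$, one can compute $\mathcal{ALC}$ TBoxes $\theta$ and $\varphi$ with one binary relation such that $\theta$ has models of all large sizes and*
$$\liminf_n \Pr_n(\varphi\mid\theta)=0,\qquad \limsup_n \Pr_n(\varphi\mid\theta)=\limsup_i r_i .$$

**Corollary 4 (Complexity).** *For $\mathsf{FO}^2$ sentences $\theta,\varphi$, each of the following properties of $\Pr_n(\varphi\mid\theta)$ is $\Pi^0_3$-complete: it converges; it tends to $0$; it tends to $1$. Hardness holds with one binary relation, $\theta$ an $\mathcal{ALC}$ TBox, and $\varphi$ such a TBox or its negation.*

*Proof.* The sequence is computable, even for arbitrary first-order sentences, so each property is in $\Pi^0_3$.

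Finiteness of computably enumerable (c.e.) sets is $\Sigma^0_2$-complete. It is therefore $\Pi^0_3$-hard to decide whether all of the uniformly c.e. sets $W_1,W_2,\dots$ are finite. Enumerate these sets together, with at most one new element per stage. Put $r_i=2^{-j}$ if stage $i$ adds an element to $W_j$, and $r_i=0$ otherwise. Then $r_i\to0$ exactly when every $W_j$ is finite. For the sentences of Theorem 3, this is equivalent both to convergence and to convergence to $0$. For the third property use $\neg\varphi$. ∎

If the query may use equality, the knowledge base can be fixed.

**Theorem 5 (Fixed knowledge base).** *There is an $\mathcal{ALC}$ TBox $\theta$ with one binary relation such that the set of $\mathsf{FO}^2$ sentences $\psi$ over its vocabulary with $\Pr_n(\psi\mid\theta)\to1$ is $\Pi^0_3$-complete.*

**The counting variant.** With counting, we can also make the sequence converge.

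**Theorem 6 (Limits with counting).** *From a program for a convergent sequence $r_1,r_2,\dots$ of rationals in $[0,1]$, one can compute $\mathcal{ALCQ}$ TBoxes $\theta,\varphi$ such that $\Pr_n(\varphi\mid\theta)$ converges to $\lim_i r_i$.*

So the limits obtained from $\mathcal{ALCQ}$, from $\mathsf C^2$ and from full first-order logic are the same, namely the limit-computable reals in $[0,1]$. Now let $r_i$ be $1$ if a given machine halts within $i$ steps, and $0$ otherwise. We see that no algorithm can tell limit $0$ from limit $1$, even when one of the two is guaranteed. Theorem 6 is proved in Appendix B.

**Individuals and Markov logic.** A *Markov logic network* is a finite set of weighted formulas $(\chi_i,w_i)$. It gives a structure a probability proportional to $\exp(\sum_i w_i n_i)$, where $n_i$ counts the tuples satisfying $\chi_i$.

**Corollary 7.** *In Theorem 3, with $\varphi=\forall D$, each of the following differs from $\Pr_n(\varphi\mid\theta)$ by $o(1)$:*

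1. *the probability, given $\theta$, that the element $1$ satisfies $\Box\Box D$;*
2. *the probability of $\varphi$ in a Markov logic network consisting of one $\mathsf{FO}^2$ formula, computable from $\theta$, with any fixed positive weight.*

## 3 Outline of the proof

In a typical model of our knowledge base, a few elements are *marked* and all others are *plain*. The marked elements fall into classes, whose sizes serve as integer variables.

**Testing class sizes.** Consider disjoint classes of sizes $u$ and $u'$ in a random digraph. With probability $2^{-uu'}$ there is no edge from the first to the second. If a knowledge base demands one of two such events, the event with the smaller exponent is the more likely. This compares two quadratic expressions. Also, every element of the first class has an edge into the second with probability $(1-2^{-u'})^{u}$. This is small when $u$ is much larger than $2^{u'}$, so it can certify that $u'$ is large.

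**Definition 8 (Slot, comparison, cover, test system).** Fix $k\ge1$ and variables $y=(y_1,\dots,y_k)$ and $z$. Put $y_0=1$ and $y_{k+1}=z$.

- A *slot* is a pair $(i,j)$ with $1\le i\le k+1$, $0\le j\le k$ and $i\ne j$.
- A *comparison* is a pair $(I,J)$ of sets of slots with first entries at most $k$.
- A *cover* is a slot with $j\geq1$.

A *test system* is a finite set of comparisons and covers in which no slot is used twice.

**Definition 9 (Acceptance probability).** For a comparison $(I,J)$, let $\alpha=\sum_{(i,j)\in I}y_iy_j$ and $\beta=\sum_{(i,j)\in J}y_iy_j$. Put
$$\tau_{I,J}(y)=2^{-\alpha}+2^{-\beta}-2^{-\alpha-\beta},\qquad \mathrm{pass}_{I,J}(y)=2^{-\alpha}/\tau_{I,J}(y).$$
With the convention $0^0=1$, the *acceptance probability* of a test system is
$$\mathrm{acc}(y,z)=\prod_{\text{comparisons }(I,J)}\mathrm{pass}_{I,J}(y)\ \cdot\prod_{\text{covers }(i,j)}(1-2^{-y_j})^{y_i}.$$

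Since $2^{-\beta}\le\tau_{I,J}\le2^{-\alpha}+2^{-\beta}$, we have
$$1-2^{\alpha-\beta}\ \le\ \mathrm{pass}_{I,J}(y)\ \le\ 2^{\beta-\alpha}.\tag{1}$$

**Selecting class sizes.** The tests themselves bias the sizes, since a comparison multiplies the number of models by $\tau_{I,J}(y)$. We overcome this with a much stronger bias coming from a kernel $X$. If $|X|=x$, an element meets the condition for membership in $X$ with probability $2^{-x}p(y)$, where $p$ is injective. Models are plentiful only when the expected number of such elements, about $n2^{-x}p(y)$, is close to $x$. A suitable $n$ therefore singles out any desired $y$.

**Proposition 10 (Realizing a test system).** *From a test system one can compute $\mathcal{ALC}$ TBoxes $\theta,\varphi$ with one binary relation and with unary predicates including $Y_1,\dots,Y_{k+1}$. The TBox $\theta$ has models of all large sizes. If $(y,z)$ denotes the sizes of $Y_1,\dots,Y_{k+1}$ in a random $n$-element model of $\theta$, then:*

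- **(P1)** $\Pr_n(\varphi\mid\theta)=\mathbb E[\mathrm{acc}(y,z)]+o(1)$.
- **(P2)** *For each $z_0$, the probability that $z\ge z_0$ tends to $1$.*
- **(P3)** *For each integer $a\ge 1$ and each $y^*\in\mathbb N^k$ with $|y^*|\le\frac14\log a$, there is $n\ge2^a$ for which $y=y^*$ and $z\le\log^2a$ hold with probability $1-o(1)$. The error is for $a\to\infty$, uniformly in $y^*$.*

**Encoding a computable sequence.** We consider Turing machines, numbered $e=1,2,\dots$, that print pairs $(s,v)$ of positive integers in unary. The *value* of such a pair is $(1-2^{-v})^s$. Let $Q(e,t,s,v)$ mean that machine $e$ finishes printing $(s,v)$ at step $t$. Then $s,v\le t$, and $Q$ is elementary recursive. Let $\rho(e)$ be the limit superior of the values printed by $e$, or $0$ if it prints finitely many.

Given $r_1,r_2,\dots$, we can compute integers $s_i\ge1$ with
$$\big|(1-2^{-i})^{s_i}-r_i\big|\le2^{-i},\tag{2}$$
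because the powers of $1-2^{-i}$ descend from $1$ towards $0$ in steps of at most $2^{-i}$. A machine $e_0$ that prints $(s_1,1),(s_2,2),\dots$ has $\rho(e_0)=\limsup_i r_i$.

**Definition 11 (Simple system).** An inequality $f<g$ is *simple* if $f$ and $g$ are possibly empty sums of terms $1$, $u$ and $u\cdot u'$, where $u,u'$ are variables. We require that no variable occurs twice in the inequality, and that it has at most one term $1$ and at most one product. A *simple system* is a finite set of simple inequalities over $\mathbb N$.

The next lemma is a form of the MRDP theorem. Its proof is in Appendix A.

**Lemma 12 (Normal form).** *There are a number $h$ and a simple system $\Sigma$, whose variables include $e,e',t,s,v$, such that:*

1. *Every solution satisfies $e=e'$ and $Q(e,t,s,v)$.*
2. *For each $e$ and all sufficiently large $t$, every tuple $(e,t,s,v)\in Q$ extends to a solution with all values between $1$ and $\exp_h(t)$.*

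*Moreover, from $e_0$ one can compute a simple system $\Sigma_{e_0}\supseteq\Sigma$ that forces $e=e_0$ and satisfies item 2 for $e=e_0$.*

We turn $\Sigma_{e_0}$ into a test system. By (P2), only solutions with large $t$ can contribute to the probability of the query. By (P3), each printed pair does contribute, at some domain size.

## 4 Proof of Theorem 3

Sections 4.1–4.4 prove Proposition 10 for a fixed test system. Implicit constants may depend on that system.

### 4.1 The knowledge base and its regular models

The vocabulary has a binary relation $R$, the $k+3$ *class* predicates $X,Y_0,\dots,Y_{k+1}$, and *coin* predicates $C_1,\dots,C_{2k}$. We write $U$ for $Y_0$. An element is *marked* if it lies in some class and *plain* otherwise. The concept $P$ defines the plain elements. Let
$$G=\bigvee_{i=1}^k\big(\neg C_1\wedge\dots\wedge\neg C_{2i-1}\wedge C_{2i}\wedge\Box\neg(Y_1\vee\dots\vee Y_i)\big),$$
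$$F=\Box\neg X\wedge\neg G,\qquad\qquad \mathrm{Viol}_I=\bigvee_{(i,j)\in I}(Y_i\wedge\Diamond Y_j).$$

**Definition 13 ($\theta$ and $\varphi$).** The TBox $\theta$ requires the following of every element.

- **K1.** It lies in at most one class.
- **K2.** $U\to\Box\neg U$, and $Y_i\to\Box\neg(Y_i\vee X)$ for $1\le i\le k+1$.
- **K3.** $X\to(F\wedge\Diamond U)$.
- **K4.** $P\to(\neg F\wedge\Box\neg U)$.
- **K5.** $P\to\neg(\Diamond\mathrm{Viol}_I\wedge\Diamond\mathrm{Viol}_J)$, for each comparison $(I,J)$.

The query is $\varphi=\forall D$. Here $D$ is the conjunction of $\neg\mathrm{Viol}_I$ for each comparison $(I,J)$ and of $Y_i\to\Diamond Y_j$ for each cover $(i,j)$.

A *labelling* assigns to each element a class or the status plain. Given a labelling, we choose all edges and coins independently with probability $1/2$. The *mass* of a set of models is $2^n/n$ times the sum, over all labellings, of its probability. Mass is proportional to the number of models.

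The disjuncts of $G$ exclude each other. Thus an element satisfies $\neg G$ with probability
$$p(y)=1-\sum_{i=1}^k2^{-d_i},\qquad d_i=2i+y_1+\dots+y_i .$$

**Lemma 14 (Separation).** *For all $y\in\mathbb N^k$ we have $2/3<p(y)<1$. If $y'\ne y$, then $|p(y)-p(y')|\ge\frac13\,2^{-2k-|y|}$.*

*Proof.* Since $d_{i+1}\ge d_i+2$, we have $2^{-d_i}\le\sum_{j\ge i}2^{-d_j}<\frac43 2^{-d_i}$. The case $i=1$ gives the first claim. Let $i$ be the first position where $y$ and $y'$ differ. Let $d$ be the smaller of the two values of $d_i$, so that $d\le 2k+|y|$. The two sums agree before position $i$, and their tails differ by at least $2^{-d}-\frac43 2^{-d-1}=\frac13 2^{-d}$. ∎

**Definition 15 (Regular model, profile).** A model of $\theta$ is *regular* if $|U|=1$ and, for each comparison $(I,J)$, at least one of $\mathrm{Viol}_I$ and $\mathrm{Viol}_J$ is empty. Its *profile* is $(x,y,z)$, where $x=|X|$. With a profile we associate
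$$\sigma=|y|+z,\quad n'=n-1-\sigma,\quad q=2^{-x}p(y),\quad \lambda=n'q,\quad \mu=n2^{-x},$$
$$b=\binom{n'}{x}q^x(1-q)^{n'-x}.$$
We write $N=n'-x$ for the number of plain elements, and $\tau(y)$ for the product of all $\tau_{I,J}(y)$.

**Lemma 16 (Mass of a profile).** *The regular models with profile $(x,y,z)$ have mass*
$$w(x,y,z)=\frac{(n-1)!}{n'!}\;2^{(1-x)\sigma}\;\tau(y)\;b\;\prod_{i=1}^{k+1}\frac{2^{-y_i^2}}{y_i!}.$$
*Among them, the fraction satisfying $\varphi$ is $\mathrm{acc}(y,z)$.*

*Proof.* There are $\frac{n!}{n'!}\binom{n'}{x}/\prod_{i=1}^{k+1}y_i!$ labellings with this profile. Fix one. Regularity implies K5. The other requirements concern disjoint sets of edges and coins, and hold with the following probabilities:

- $1/2$ for the element of $U$;
- $2^{-y_i-x}$ for each element of $Y_i$ with $i\geq1$;
- $q/2$ for each element of $X$;
- $(1-q)/2$ for each plain element;
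- $\tau_{I,J}(y)$ for the regularity condition of each comparison.

The factors $1/2$ multiply to $2^{\sigma-n}$, which gives the formula.

Given regularity, $\mathrm{Viol}_I$ is empty with probability $\mathrm{pass}_{I,J}(y)$. The edges belonging to a cover are unconstrained. These events are independent because no slot is used twice. ∎

We use three bounds on $b$:
$$b\le\frac{\lambda^x}{x!},\qquad b\le \exp\!\big(-(\sqrt\lambda-\sqrt x)^2\big),\qquad b\ge\frac{(Nq)^x}{x!}\exp\!\Big(-\frac{\lambda}{1-q}\Big).\tag{3}$$
The first and third are immediate, and so is the second when $x=0$. For $x>0$, take $\xi=\sqrt{x/\lambda}$ in the Chernoff bound $b\le\xi^{-x}\exp(\lambda(\xi-1))$ and use $\ln(1/\xi)\le1/\xi-1$.

Lemma 16 also gives
$$w(x,y,z)\le b\prod_{i=1}^{k+1}(2\mu)^{y_i}2^{-y_i^2}.\tag{4}$$
Put $S(\mu)=\sum_{j\ge0}(2\mu)^j2^{-j^2}$. By (4), a set of profiles with a common $x$ has mass at most $S(\mu)^{k+1}$ times its largest value of $b$. The function $S$ is increasing, and completing the square shows that $S(\mu)=2^{O(\log^2\mu)}$ for $\mu\ge2$.

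### 4.2 Almost all models are typical

**Definition 17 (Typical model).** A model is *typical* if it is regular, has fewer than $n^{2/3}$ marked elements, and has a path of length two from each plain element to each element of $Y_1\cup\dots\cup Y_{k+1}$.

**Lemma 18.** *For large $n$, the models of $\theta$ have mass at least $n^{-7}$, and those that are not typical have mass at most $(4/5)^n$.*

*Proof.* Let $L=\log n$, and choose $x$ with $L\le\mu<2L$. For the profile $(x,0,0)$ we have $w=b$. For large $n$ we also have $x\le L$, $q\le1/2$ and $Nq\ge L/2\ge x/2$. By (3), $b\ge2^{-x}\exp(-4L)\ge n^{-7}$.

At most $((k+3)n)^m$ labellings have $m$ marked elements. No class contains an edge, by K2 and K3, and this has probability at most $2^{-m^2/(k+3)}$. So the labellings with $m\ge n^{2/3}$ contribute mass $2^{-\Omega(n^{4/3})}$.

There are $2^{o(n)}$ other labellings, each with $N>n-n^{2/3}$ plain elements. Fix one. We bound the probability of obtaining a model that is not typical.

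- If $|U|\ge2$, then K4 holds with probability at most $4^{-N}$.
- If $|U|=0$, then K3 makes $X$ empty, so each plain element must satisfy $G$. This has probability at most $3^{-N}$.
- Suppose $|U|=1$. Condition on the edges leaving marked elements, and suppose they make both $\mathrm{Viol}_I$ and $\mathrm{Viol}_J$ nonempty for some comparison. Choose one element of each set. Neither lies in $U$. Each plain element must have no edge into $U$, and must miss at least one of the chosen elements. This has probability at most $(3/8)^N$.
- Suppose $|U|=1$, and fix the endpoints of a required path. The other plain elements offer $N-1$ edge-disjoint candidate paths, none of which uses an edge into $U$. The probability that all candidates are absent and K4 holds is at most $2^{-N}(3/4)^{N-1}$. There are at most $n^2$ choices of endpoints.

The total mass is at most $2^{n+o(n)}(3/8)^n$. ∎

Lemmas 16 and 18 give (P1), and show that $\theta$ has models of all large sizes.

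### 4.3 The variable $z$ tends to infinity

**Lemma 19.** *Property (P2) holds.*

*Proof.* Fix $z_0$ and a constant $c\ge1$. Profiles with $\mu\le c$ have $x\ge\log n-\log c$ and $\lambda\le c$. By (3) and (4), their mass is at most
$$S(c)^{k+1}\sum_{x\ge\log n-\log c}\frac{c^x}{x!}=n^{-\Omega(\log\log n)}.$$
By Lemma 18, their probability tends to $0$.

Next take the profile of a typical model with $\mu>c$ and $z\le z_0$. For large $n$ it has $N\ge n/2$, so Lemma 16 gives
$$\frac{w(x,y,z+1)}{w(x,y,z)}=\frac{N\,2^{-x}\,4^{-z}}{(z+1)(1-q)}\ \ge\ \frac{c}{2(z_0+1)4^{z_0}}.$$
The map $(x,y,z)\mapsto(x,y,z+1)$ is injective. Hence these models have probability at most $2(z_0+1)4^{z_0}/c$. Since $c$ was arbitrary, the probability that $z\le z_0$ tends to $0$. ∎

### 4.4 Selecting a tuple by the size of the domain

**Lemma 20 (Selection).** *Property (P3) holds with $n=\lceil a2^a/p(y^*)\rceil$.*

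*Proof.* All estimates are for large $a$, uniformly in $y^*$.

We first bound $w(a,y^*,0)$ from below. Here $\sigma=|y^*|\le\frac14\log a$, and
$$\frac{(n-1)!}{n'!}\,2^{(1-a)\sigma}\ge1,\qquad \tau(y^*)\ge2^{-(\sigma+1)^2},\qquad \prod_i\frac{2^{-(y^*_i)^2}}{y^*_i!}\ge2^{-2\sigma^2}.$$
The middle bound holds because $\tau_{I,J}\ge2^{-\alpha}$ and no slot is repeated. Moreover $a\le nq<a+1$ and $q<2^{-a}$, so $Nq\ge a-1$ and $\lambda/(1-q)\le a+2$. By (3) and Stirling's formula, $b\ge1/a$. Thus
$$w(a,y^*,0)\ge2^{-O(\log^2a)}.\tag{5}$$

By Lemma 18 we need only consider profiles of typical models. These satisfy
$$\lambda=a\,2^{a-x}\,\frac{p(y)}{p(y^*)}\,\big(1+O(n^{-1/3})\big).\tag{6}$$
We show that each of three groups of such profiles has negligible mass compared with (5).

**Case 1: $x\ne a$.** The ratio $p(y)/p(y^*)$ lies between $2/3$ and $3/2$. By (6), $\lambda\le\frac45x$ when $x>a$, and $\lambda\ge\frac54x$ when $x<a$. In both cases $(\sqrt\lambda-\sqrt x)^2\ge\max(x,\lambda)/100$.

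Put $m_x=\max(x,\mu/2)$, which depends only on $x$ and $n$. Since $\lambda\ge\mu/2$, the second bound in (3) gives $b\le\exp(-m_x/100)$. Since $\mu\ge a2^{a-x}$, we have $m_x\ge a+|x-a|-1$. The profiles with this $x$ therefore have mass at most
$$S(2m_x)^{k+1}\exp(-m_x/100)\le\exp(-m_x/200).$$
The sum over $x\neq a$ is $\exp(-\Omega(a))$.

**Case 2: $x=a$ and $y\ne y^*$.** Lemma 14 gives $|p(y)-p(y^*)|=\Omega(a^{-1/4})$. The error term in (6) is exponentially small in $a$, so $|\lambda-a|=\Omega(a^{3/4})$. Also $\lambda\le\mu\le2a$. By (3), $b\le\exp(-\Omega(\sqrt a))$. These profiles have mass at most $2^{O(\log^2a)}\exp(-\Omega(\sqrt a))$.

**Case 3: $x=a$ and $z>\log^2a$.** By (4), these profiles have mass at most
$$S(2a)^k\sum_{z>\log^2a}(4a)^z2^{-z^2}=2^{-\Omega(\log^4a)}.$$

Every remaining profile has $y=y^*$ and $z\le\log^2a$. ∎

This completes the proof of Proposition 10.

### 4.5 From a simple system to a test system

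A comparison is unreliable when its two sides are close. We therefore multiply each inequality by a large factor and add a large margin. From now on we name a slot $(i,j)$ by the variables $(y_i,y_j)$, and write it as the term $y_i\cdot y_j$ inside a comparison.

**Definition 21 (The test system of $\Gamma$).** Let $\Gamma$ be $\Sigma$ or $\Sigma_{e_0}$.

*Amplification.* For each inequality $f<g$ of $\Gamma$, take a fresh variable $M$. Replace the term $1$ by $M\cdot1$, and each term consisting of a single variable $u$ by $M\cdot u$. If there is a product $u\cdot u'$, take a fresh variable $M'$ and replace the product by $M'\cdot u'$. In that case also add a *side inequality*: $M\cdot u<M'\cdot1$ if the product was in $f$, and $M'\cdot1<M\cdot u$ if it was in $g$.

*Comparisons.* For each resulting inequality $\tilde f<\tilde g$, including the side inequalities, take a fresh *margin* variable $T$. Add the comparison with $\alpha=\tilde f+T\cdot1$ and $\beta=\tilde g$.

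*Covers.* Take fresh variables $V_0,\dots,V_h$. Add the cover $(z,T)$ for each margin $T$, the chain
$$(z,V_h),\ (V_h,V_{h-1}),\ \dots,\ (V_1,V_0),\ (V_0,t),$$
and the cover $(s,v)$.

No slot is used twice. Indeed, every slot of a comparison starts with a fresh variable $M$, $M'$ or $T$, no cover does, and no variable is repeated within a simple inequality.

**Lemma 22 (Soundness).** *For all $\varepsilon\in(0,1)$ and $t_0$ there is $z_0$ with the following property. If $z\ge z_0$ and $\mathrm{acc}(y,z)>\varepsilon$, then $y$ solves $\Gamma$, $t\ge t_0$, and $\mathrm{acc}(y,z)\le(1-2^{-v})^s$.*

*Proof.* Every factor of $\mathrm{acc}(y,z)$ exceeds $\varepsilon$. For a cover $(u,u')$ this implies $2^{u'}>u/\ln(1/\varepsilon)$. Following the covers from $z$, we can choose $z_0$ so that $t\ge t_0$ and $2^{-T}\le\varepsilon$ for every margin $T$.

If some inequality $\tilde f<\tilde g$ failed, its comparison would have $\alpha-\beta\ge T$. By (1), it would pass with probability at most $\varepsilon$. So all these inequalities hold. For each inequality $f<g$ of $\Gamma$, the side inequality, if present, now gives $Mf\le\tilde f<\tilde g\le Mg$. Hence $f<g$. The last claim follows from the cover $(s,v)$. ∎

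**Lemma 23 (Completeness).** *Suppose a solution of $\Gamma$ has all its values between $1$ and $B=\exp_h(t)$. Then it extends to a tuple $y$ with $|y|=O(B^3)$ such that*
$$\mathrm{acc}(y,z)\ge(1-2^{-v})^s-o(1)\qquad\text{for all }z\le4^B .$$
*The error is for $t\to\infty$, and the estimates depend only on $\Gamma$.*

*Proof.* Set every $T=3B$, every $M=6B(B+1)$, and $V_i=3\exp_i(t)$. Set $M'=Mu+6B$ for a product in $f$, and $M'=Mu-6B$ for a product in $g$. The latter is nonnegative because $u\ge1$.

Each side inequality holds with difference $6B$. Each other inequality holds with difference at least $M-6B\cdot B=6B$. So every comparison has $\beta-\alpha\ge3B$, and it passes with probability at least $1-2^{-3B}$ by (1).

A cover $(u,u')$ contributes at least $1-u2^{-u'}$. The loss $u2^{-u'}$ is at most $2^{-B}$ for the covers starting at $z$. It is $3\exp_i(t)^{-2}$ for $(V_i,V_{i-1})$, and $3t2^{-t}$ for $(V_0,t)$. So every factor other than that of $(s,v)$ tends to $1$. ∎

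### 4.6 Assembling the proofs

*Proof of Theorem 3.* Using (2), compute $e_0$ with $\rho(e_0)=\limsup_i r_i$. Apply Proposition 10 to the test system of $\Sigma_{e_0}$.

*Upper bound.* Fix $\varepsilon\in(0,1)$. Choose $t_0$ so that every pair printed by $e_0$ from step $t_0$ onwards has value at most $\rho(e_0)+\varepsilon$. By Lemmas 12 and 22, there is $z_0$ such that $\mathrm{acc}(y,z)\le\rho(e_0)+\varepsilon$ for all $y$ and all $z\ge z_0$. By (P1) and (P2), $\limsup_n\Pr_n(\varphi\mid\theta)\le\rho(e_0)+\varepsilon$.

*Lower bound.* Let $e_0$ print $(s,v)$ at a large step $t$, and put $B=\exp_h(t)$. Lemmas 12 and 23 give a tuple $y^*$ with $|y^*|=O(B^3)$. Put $a=2^{2^B}$. Then $\log^2a=4^B$, and $|y^*|\le\frac14\log a$ when $t$ is large. By (P1), (P3) and Lemma 23, there is $n\ge2^a$ with
$$\Pr_n(\varphi\mid\theta)\ge(1-2^{-v})^s-o(1).$$
Letting $t\to\infty$ shows that the limit superior is at least $\rho(e_0)$.

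*Limit inferior.* Apply (P3) with $y^*=0$ and $a\to\infty$. The cover $(z,V_h)$ gives $\mathrm{acc}(0,z)=0$ for $z\ge1$. By (P1) and (P2), the probability of $\varphi$ tends to $0$ along these domain sizes. ∎

*Proof of Theorem 5.* Let $\theta,\varphi$ come from the test system of $\Sigma$. Let $E,E'$ be the classes of the variables $e,e'$. Define
$$\Lambda_1=(E\vee E')\wedge\neg\Diamond(E\vee E'),\qquad\Lambda_{i+1}=(E\vee E')\wedge\Diamond\Lambda_i .$$
Given $e_0$, let $\psi_{e_0}$ say that each of $\Lambda_1,\dots,\Lambda_{2e_0}$ holds of exactly one element, and that each element of $E\cup E'$ satisfies exactly one of them. This is an $\mathsf{FO}^2$ sentence with equality, and it implies $|E|+|E'|=2e_0$.

The slots $(e,e')$ and $(e',e)$ are unused. So among regular models with a given labelling, $\psi_{e_0}$ is independent of $\varphi$. If $|E|=|E'|=e_0$, it has probability at least $c=2^{-2e_0^2}$, since it holds when $E\cup E'$ induces an alternating directed path.

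Every solution of $\Sigma$ has $e=e'$, so a solution compatible with $\psi_{e_0}$ has $e=e_0$. The upper and lower bound arguments above now give
$$c\,\rho(e_0)\ \le\ \limsup_n\Pr_n(\varphi\wedge\psi_{e_0}\mid\theta)\ \le\ \rho(e_0).$$
Thus $\neg(\varphi\wedge\psi_{e_0})$ is almost surely true exactly when $\rho(e_0)=0$. This condition is $\Pi^0_3$-hard by (2) and the proof of Corollary 4, which also gives membership in $\Pi^0_3$. ∎

*Proof of Corollary 7.* The concept $D$ can fail only on $Y_1\cup\dots\cup Y_{k+1}$. In a typical model, $\varphi$ is therefore equivalent to $\Box\Box D$ holding at any given plain element. By symmetry and Lemma 18, the element $1$ is plain with probability $1-o(1)$. This proves item 1.

For item 2, conjoin $\theta$ with a tautology in two free variables, and give this formula weight $w>0$. Each model of $\theta$ gains a factor $\exp(wn^2)$ over each non-model. By Lemma 18, the models form a $2^{-O(n)}$ fraction of all structures. So the non-models have total probability $o(1)$. ∎

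## 5 Discussion

We have shown that the convergence problem for asymptotic conditional probabilities is as hard for two-variable logic as for first-order logic, and that $\mathcal{ALC}$ with one role is enough for this. Decidable satisfiability and polynomial-time model counting thus do not suffice for an algorithmic account of large domains.

Two questions remain open. The sequences in Theorem 3 converge only when their limit is $0$, and Theorem 6 uses counting. We do not know whether, for $\mathsf{FO}^2$ without counting, the limit can be computed under the promise that it exists.

Our knowledge bases also make essential use of an existential requirement, in K4. The proof says nothing about purely universal two-variable knowledge bases, or about Markov logic networks with quantifier-free two-variable constraints. It is possible that the positive results of [22] extend to these.

## A Proof of Lemma 12: the normal form

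We use the following bounded form of the MRDP theorem.

**Fact 24** ([5, 20]; see also [13]). *For every elementary recursive relation $A\subseteq\mathbb N^d$ there are an integer polynomial $H$ and a number $h_0$ with the following properties. A tuple $\bar a$ lies in $A$ if and only if $H(\bar a,\bar w)=0$ for some tuple $\bar w$ of natural numbers. In that case there is such a $\bar w$ with entries at most $\exp_{h_0}(\max\bar a)$.*

Indeed, the equivalence is provable in $I\Delta_0+\exp$ [5], and Parikh's bounding theorem for that theory supplies the bound.

*Proof of Lemma 12.* Apply Fact 24 to $Q$. Shift the witnesses by one, so that they range over positive integers. Move the negative terms across and add $1$ to both sides. We obtain an equation between two terms built from variables, $1$, addition and multiplication.

Introduce a variable for each subterm, and introduce copies of variables where needed to avoid repetition. Make $e'$ a copy of $e$. Over positive integers, $u=1$ is equivalent to $u\cdot u'=u''$ together with $u'=u$ and $u''=u$, where $u',u''$ are fresh. So all equations can be given the forms
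$$u=u',\qquad u+u'=u'',\qquad u\cdot u'=u'',$$
with distinct variables in each equation.

Replace each equation $f=g$ by $f<g+1$ and $g<f+1$, and add $0<u$ for every variable $u$. This is the simple system $\Sigma$, and item 1 holds by construction.

For a tuple in $Q$ with $t\ge e$, the largest entry is $t$. Hence there is a solution whose values are bounded by a fixed polynomial in $\exp_{h_0}(t)$. This gives item 2 with $h=h_0+1$. For $\Sigma_{e_0}$, treat the additional equation $e=1+\dots+1$, with $e_0$ summands, in the same way. Its new variables have values at most $e_0$. ∎

## B Proof of Theorem 6: the counting variant

We use Matiyasevich's theorem on single-fold representations.

**Fact 25** ([19]). *From an index of a c.e. set $W\subseteq\mathbb N^2$ one can compute $k\ge2$ and an integer polynomial $H(y)$ in $y_1,\dots,y_k,2^{y_1},\dots,2^{y_k}$ such that $y\mapsto(y_1,y_2)$ is a bijection from the zeros of $H$ in $\mathbb N^k$ onto $W$.*

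Apply this to $W=\{(s_i,i):i\ge1\}$, with $s_i$ as in (2). We call the zero lying over $(s_i,i)$ the *$i$-th zero*. Write $H^2$ as a sum of monomials with coefficients $\pm1$, allowing repetitions. Choose $d\ge1$ so that each monomial is a product of exactly $d$ factors of the forms $1$, $y_i$ and $2^{y_i}$.

**The knowledge base.** We use disjoint classes $Y_1,\dots,Y_k$ of sizes $y_1,\dots,y_k$, and binary relations $R_1,\dots,R_{d+2}$. Let $K=Y_1\vee\dots\vee Y_k$ define the marked elements, and let $m=|y|$. Given the labelling, the concepts
$$\Box_{R_j}\neg K,\qquad \Diamond^{=1}_{R_j}K\wedge\Diamond_{R_j}Y_i,\qquad \Box_{R_j}(K\to Y_i)$$
hold at an element with probabilities $2^{-m}$, $y_i2^{-m}$ and $2^{y_i}2^{-m}$. Using $R_j$ for the $j$-th factor of a monomial $\pi$, we obtain a concept $G_\pi$ that holds with probability $\pi(y)2^{-dm}$.

Take $c$ coin predicates, where $2^c$ exceeds the number of monomials. Give each occurrence of a monomial its own truth assignment to the coins. Besides disjointness of the classes, $\theta$ requires the following.

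- A plain element whose coins show a monomial $\pi$ with coefficient $+1$ satisfies $\neg G_\pi$.
- A plain element whose coins show a monomial $\pi$ with coefficient $-1$ satisfies $G_\pi$.
- No edge of $R_1,\dots,R_{d+1}$ leads from a marked element to a marked element.

The query is $\varphi=\forall(Y_1\to\Diamond_{R_{d+2}}Y_2)$. Since $R_{d+2}$ is unconstrained, $\varphi$ has probability $(1-2^{-y_2})^{y_1}$ given the class sizes.

**Counting the models.** Let $C\ge1$ be $2^c$ minus the number of monomials with coefficient $-1$, and put $\gamma=2^c/C$. Each plain element independently meets its requirements with probability
$$2^{-c}\big(C-2^{-dm}H(y)^2\big).$$
Up to a factor independent of $y$, the number of models with class sizes $y$ is therefore
$$w(y)=\frac{n!}{(n-m)!\,\prod_iy_i!}\;\gamma^m\,2^{-(d+1)m^2}\Big(1-\frac{2^{-dm}H(y)^2}{C}\Big)^{n-m}.$$

**Claim 26.** *The tuples with $H(y)\ne0$ have total weight $O(1)$ as $n\to\infty$.*

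*Proof.* Fix $m\le n/2$ and put $\lambda=n2^{-dm}/(2C)$. Since $H(y)^2\ge1$, the last factor of $w(y)$ is at most $\exp(-\lambda)$. Also $\sum_{|y|=m}1/\prod_i y_i!=k^m/m!$. So these tuples with $|y|=m$ have total weight at most
$$(2Ck\gamma\,2^{-m})^m\ \frac{\lambda^m\exp(-\lambda)}{m!}\ \le\ (2Ck\gamma\,2^{-m})^m .$$
This bound is independent of $n$ and summable over $m$. The tuples with $m>n/2$ contribute at most $\sum_{m>n/2}(k\gamma n2^{-m})^m=o(1)$. ∎

*Proof of Theorem 6.* Each fixed zero $y$ has $w(y)=\Theta(n^{|y|})$. In particular, $\theta$ has models of all large sizes.

Fix $i_0$, and let $m_0$ be the largest value of $|y|$ among the first $i_0$ zeros. By Claim 26, these zeros and all non-zeros together have weight $O(n^{m_0})$. The $(m_0+1)$-th zero has $|y|>m_0$, so its weight is $\Omega(n^{m_0+1})$. With probability $1-o(1)$, the class sizes therefore form the $i$-th zero for some $i>i_0$.

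Up to $o(1)$, it follows that $\Pr_n(\varphi\mid\theta)$ is a convex combination of the numbers $(1-2^{-i})^{s_i}$ with $i>i_0$. By (2), these numbers tend to $\lim_i r_i$. Since $i_0$ was arbitrary, so does $\Pr_n(\varphi\mid\theta)$. ∎
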